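\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{\it {\Large Rigidity, stability and regularity for an overdetermined polyharmonic problem via an integral identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the torsion problem for $(-\Delta)^m$ with Dirichlet conditions, overdetermined by prescribing the $m$-th normal derivative.
For a constant value the domain must be a ball if $m=1$ or $m=2$, and the case $m=3$ is a conjecture of Payne and Schaefer.
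We prove this symmetry, in every order and every dimension, for all bounded open sets whose inscribed ball fills most of the volume.
For sets that are Hausdorff close to a ball we prove a stability estimate with the optimal linear rate.
Neither boundary regularity nor positivity of the solution is assumed.
We also show that flat boundaries of weak solutions, which need not minimize any energy, are of class $C^{1,\alpha}$ if the dimension is less than $2m$ or the complement satisfies a density bound.
All three results come from one integral identity whose leading part is pointwise coercive near the boundary.
\end{abstract}

\section{Introduction}

This paper is concerned with the Dirichlet problem of order $2m$
\begin{equation}\label{dirichlet}
\left\{
\begin{aligned}
 (-\Delta)^m u&=\gamma && \text{in } \Omega,\\
 u=\partial_\nu u=\dots=\partial_\nu^{m-1}u&=0 && \text{on } \partial\Omega,
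\end{aligned}
\right.
\end{equation}
supplemented by the condition
\begin{equation}\label{od}
 |\partial_\nu^m u|=f \quad \text{on } \partial\Omega .
\end{equation}
Here $m\geq1$, $\Omega\subset\R^n$ ($n\geq2$) is a bounded open set with outer normal $\nu$, and $f\geq 0$ is given on $\R^n$.
We fix $\gamma:=n(n+2)\cdots(n+2m-2)$, so that the ball $B_R$ has the solution $(R^2-|x|^2)^m/(2^mm!)$ with $f=R^m$.
For constant $f$, condition \eqref{od} says that $\Omega$ is a critical shape of the torsional rigidity $\int_\Omega u\,dx$ under a volume constraint.
The questions are whether such a shape is a ball, and how it reacts to a perturbation of $f$.

For $m=1$ the symmetry is the theorem of Serrin \cite{serrin}, of which Weinberger \cite{weinberger} gave a second proof by means of a subharmonic auxiliary function.
Figalli and Zhang \cite{fz} extended it to rough domains.
Its stability is well understood.
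We mention the linear estimate of Feldman \cite{feldman} for the symmetric difference with a ball, the estimates of Magnanini and Poggesi \cite{mp} for the Hausdorff distance, and the linear estimate of Gilsbach and Onodera \cite{go} in H\"older norms.

For $m=2$ the symmetry was proved by Bennett \cite{bennett}.
Okamoto and Onodera \cite{oo}, whose paper is our starting point, turned his argument into an integral identity and obtained a stability estimate with an exponent less than $3/(2n)$.
They assume that $\Omega$ is $C^{4+\alpha}$-close to a ball, so that the Dirichlet problem preserves positivity, and they point out an obstacle to extending their method to $m\geq3$.

For $m\geq3$ even the symmetry is in question.
Payne and Schaefer \cite{ps} conjectured it for $m=3$ in 1989.
Xia \cite{xia} proved their conjecture for $n=2$.
For $n\geq3$ the analogue of Weinberger's function contains a nonlocal term of the wrong sign, and Xia's result assumes an integral inequality for $\Delta^2u$ which controls this term.

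Our results hold for all $m$ and $n$.
They concern \emph{weak solutions}: $\Omega$ is an arbitrary open set, $u\in H^m_0(\Omega)$, $f^2$ is Lipschitz continuous, and \eqref{od} holds in the sense of domain variations.
The definition is given in Section~\ref{s-identity} and includes all classical solutions.

\begin{theorem}\label{t-rigidity}
There is $\e_0=\e_0(m,n)>0$ with the following property.
Let $\Omega\subset\R^n$ be a bounded open set in which \eqref{dirichlet}, \eqref{od} has a weak solution with a constant $f=c>0$.
Assume that one of the following holds:
\begin{itemize}
\item[\rm(a)] $\Omega$ contains a ball $B$ with $|\Omega|\leq(1+\e_0)|B|$;
\item[\rm(b)] $n<2m$, and $|\Omega\triangle B|\leq\e_0|B|$ for a ball $B$ of radius $c^{1/m}$.
\end{itemize}
Then $\Omega$ is a ball up to a null set, and $u$ is the radial solution in this ball.
\end{theorem}

If $\Omega$ is the interior of its closure, the null set is of course empty.
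The hypotheses allow any topology, any diameter and arbitrarily fine oscillations of $\partial\Omega$, so the theorem is not accessible to the implicit function theorem.

We write $\|g\|_{\Lip}:=\|g\|_{L^\infty}+\|\nabla g\|_{L^\infty}$.
For pointwise statements about $\partial\Omega$ in an open set $U$ we use the following condition, where $\mu>0$:
\begin{equation}\label{thick}
 n<2m,\qquad\text{or}\qquad |B_r(x)\setminus\Omega|\geq\mu r^n\ \text{ whenever } x\notin\Omega,\ B_r(x)\subset U .
\end{equation}

\begin{theorem}\label{t-stability}
There are $\e_1,C>0$, depending only on $m$ and $n$, with the following property.
Let $\Omega$ be an open set with $B_{1-\e_1}\subset\Omega\subset B_{1+\e_1}$, normalized to have volume $|B_1|$ and barycenter $0$, in which \eqref{dirichlet}, \eqref{od} has a weak solution.
Then, for every $c\geq0$,
\begin{equation}\label{stab1}
 |\Omega\triangle B_1|\leq C\|f^2-c^2\|_{\Lip}.
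\end{equation}
If $\partial\Omega$ is of class $C^1$ and $x\cdot\nu\geq0$, then also
\begin{equation}\label{stab2}
 |\Omega\triangle B_1|\leq C\|f^2-c^2\|_{L^2(\partial\Omega)}.
\end{equation}
If \eqref{thick} holds with $U=\R^n$, then $B_{\rho_1}\subset\Omega\subset B_{\rho_2}$ for radii satisfying
\begin{equation}\label{stab3}
 \rho_2-\rho_1\leq C(m,n,\mu)\|f^2-c^2\|_{\Lip}.
\end{equation}
\end{theorem}

The linear rate is optimal in all three estimates, as shown by the ellipsoids $\{Ax\cdot x<1\}$, for which $u$ is a multiple of $(1-Ax\cdot x)^m$.
For $m=2$, Theorem~\ref{t-stability} replaces the $C^{4+\alpha}$-closeness in \cite{oo} by Hausdorff closeness.
Note, however, that \eqref{stab3} uses a stronger norm of the data than \cite{oo} does.

Estimate \eqref{stab3} comes from the quantitative form of a local regularity theorem for the Bernoulli free boundary problem of order $2m$.

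\begin{theorem}\label{t-regularity}
For $0<\alpha<1$ there is $\e_2=\e_2(m,n,\mu,\alpha)>0$ with the following property.
Let $(u,\Omega)$ be a weak solution in $U=B_2$, with $\gamma$ replaced by $\gamma\kappa^m$ for some $\kappa\geq0$.
If \eqref{thick} holds and
\[
 \Big\|u-\frac{(x_n)_+^m}{m!}\Big\|_{L^2(B_2)}+\big|\Omega\triangle(B_2\cap\{x_n>0\})\big|+\kappa+\|f^2-1\|_{\Lip}\leq\e_2,
\]
then $\Omega$ coincides in $B_{1/4}$ with the region above the graph of a $C^{1,\alpha}$ function.
\end{theorem}

For $m=1$, theorems of this type go back to Alt and Caffarelli \cite{ac}; see De Silva \cite{desilva} for viscosity solutions and Kriventsov and Weiss \cite{kw} for solutions defined by domain variations.
For $m=n=2$, Lamboley and Nahon \cite{ln} treat the free boundary of minimizers.
The regularity of the function $u$ in higher order and in non-minimizing Bernoulli problems is studied by De Philippis, Hirsch and Nahon \cite{dhn}.
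Theorem~\ref{t-regularity} uses neither minimality nor a comparison principle.

\begin{remark}
{\rm
We do not settle the Payne--Schaefer conjecture for domains far from a ball.
In the class of open sets Theorem~\ref{t-rigidity} needs some hypothesis, since two disjoint balls of equal radius form a solution.
Likewise, \eqref{thick} cannot simply be dropped from \eqref{stab3} or from Theorem~\ref{t-regularity}: for $n\geq2m$, removing a point from $\Omega$ does not affect weak solutions.
}
\end{remark}

The proofs avoid the derivatives of order $m+1$ on which Weinberger's method relies.
We start instead from a variational identity of Pohozaev and Pucci--Serrin type \cite{pucci} and expand it around a radial solution.
A vector field that squeezes space towards the sphere then yields a Caccioppoli inequality, and fields generated by harmonic polynomials control its lower order terms.
This use of the first variation is modeled on the tilt-excess estimate and the harmonic approximation in Allard's theorem \cite{allard}.

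Section~\ref{s-identity} contains the identity, and Section~\ref{s-uniform} derives from it estimates that are uniform over all open sets.
In Section~\ref{s-ball} we prove \eqref{stab1}, \eqref{stab2} and Theorem~\ref{t-rigidity}.
Theorem~\ref{t-regularity} and \eqref{stab3} are proved in Section~\ref{s-flat}.

\section{Integral identity for the polyharmonic problem}\label{s-identity}

We write $D^jv$ for the full tensor of $j$-th derivatives, with the Euclidean inner product.
Functions in $H_0^m(\Omega)$ are extended by zero.
The commutator $[D^m,X\cdot\nabla]v:=D^m(X\cdot\nabla v)-X\cdot\nabla D^mv$ contains derivatives of $v$ of order at most $m$.

Let $\Omega\subset U\subset\R^n$ be open, $\kappa\geq0$, and $f^2$ Lipschitz in $U$.
We call $(u,\Omega)$ a \emph{weak solution in $U$ with data $(\kappa,f)$} if $\zeta u\in H^m_0(\Omega)$ for all $\zeta\in C_c^\infty(U)$, $(-\Delta)^mu=\gamma\kappa^m$ in $\Omega$, and
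\begin{equation}\label{weak}
 V(X)=\int_\Omega\dv\big((1-f^2)X\big)\,dx\qquad\text{for all } X\in C_c^\infty(U;\R^n),
\end{equation}
where
\[
 V(X):=\int_\Omega\Big\{\big(|D^mu|^2-2\gamma\kappa^mu+1\big)\dv X-2D^mu\cdot[D^m,X\cdot\nabla]u\Big\}\,dx .
\]
Then $u$ is smooth in $\Omega$, and $D^ju=0$ a.e.\ in $U\setminus\Omega$ for $j\leq m$.
Problem \eqref{dirichlet}, \eqref{od} is the case $U=\R^n$, $\kappa=1$.
Weak solutions can be restricted to open subsets of $U$, and for $r,\lambda>0$ the rescaled pair
\begin{equation}\label{scaling}
 \Big(\frac{u(y+rx)}{\lambda r^m},\ \frac{\Omega-y}{r}\Big)\quad\text{has data}\quad\Big(\lambda^{-1/m}r\kappa,\ \frac{f(y+rx)}{\lambda}\Big).
\end{equation}

Suppose that $\partial\Omega$ and $u$ are of class $C^{2m}$.
On $\partial\Omega$ we have $D^mu=(\partial_\nu^mu)\,\nu^{\otimes m}$, so integration by parts gives
\[
 \int_\Omega D^mu\cdot D^m(X\cdot\nabla u)\,dx=\gamma\kappa^m\int_\Omega X\cdot\nabla u\,dx+\int_{\partial\Omega}(\partial_\nu^mu)^2X\cdot\nu\,dS .
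\]
Hence $V(X)=\int_{\partial\Omega}\{1-(\partial^m_\nu u)^2\}X\cdot\nu\,dS$, and \eqref{weak} is equivalent to \eqref{od}.

We compare weak solutions with balls and half-spaces.
A \emph{model} of curvature $\kappa\in[0,1]$ is a polynomial
\[
 \sigma(x)=b+p\cdot x-\frac\kappa2|x|^2,\qquad |b|\leq1,\quad |p|^2+2\kappa b=1 .
\]
It satisfies $|\nabla\sigma|^2=1-2\kappa\sigma$.
We set
\[
 G:=\{\sigma>0\},\qquad Q:=\frac{\sigma^m}{m!},\qquad Q^+:=\chi_GQ .
\]
Then $(-\Delta)^mQ=\gamma\kappa^m$ in $\R^n$, and $(Q^+,G)$ is a classical solution with data $(\kappa,1)$.
A weak solution is always compared with a model having the same $\kappa$, and we write
\[
 h:=u-Q,\qquad \omega:=\chi_\Omega-\chi_G .
\]

For $X\in C_c^\infty(U;\R^n)$ and $\eta\in C_c^\infty(U)$, define
\begin{align*}
 \B(v)&:=|D^mv|^2\dv X+2D^mv\cdot\big\{D^m(\eta v)-[D^m,X\cdot\nabla]v\big\},\\
 \varphi&:=\eta Q-X\cdot\nabla Q,\\
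 W&:=\dv\big((1-|D^mQ|^2)X\big)-2D^mQ\cdot D^m\varphi .
\end{align*}
At each point, $\B(v)$ is a quadratic form in $(v,Dv,\dots,D^mv)$.

\begin{proposition}\label{p-identity}
Every weak solution satisfies
\begin{equation}\label{identity}
 \int_\Omega\B(h)\,dx+2\int_U(u-Q^+)(-\Delta)^m\varphi\,dx+\int_U\omega W\,dx=V(X).
\end{equation}
\end{proposition}

\begin{proof}
Testing the equation with $\eta u\in H_0^m(\Omega)$, we obtain
\begin{equation}\label{id1}
 V(X)=\int_\Omega\big\{\B(u)-2\gamma\kappa^m(\eta+\dv X)u+\dv X\big\}\,dx .
\end{equation}
For smooth $v$,
\begin{equation}\label{id2}
 \B(v)=\dv\big(|D^mv|^2X\big)+2D^mv\cdot D^m(\eta v-X\cdot\nabla v).
\end{equation}
In particular $W=\dv X-\B(Q)$.
Let $\B(\cdot,\cdot)$ be the symmetric bilinear form of $\B$.
Polarizing \eqref{id2} and integrating by parts in $U$, we find
\[
 \int_U\B(v,Q)\,dx=\int_Uv\big\{(-\Delta)^m\varphi+\gamma\kappa^m(\eta+\dv X)\big\}\,dx .
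\]
By density this holds for $v=u$, and $\B(u,Q)=0$ a.e.\ outside $\Omega$.
Inserting $\B(u)=\B(h)+2\B(u,Q)-\B(Q)$ into \eqref{id1} therefore gives
\[
 V(X)=\int_\Omega\B(h)\,dx+2\int_Uu(-\Delta)^m\varphi\,dx+\int_\Omega W\,dx .
\]
For the solution $(Q^+,G)$ this formula reads $0=2\int Q^+(-\Delta)^m\varphi\,dx+\int_GW\,dx$.
Subtraction yields \eqref{identity}.
\end{proof}

The following choice removes the linear term from \eqref{identity} and makes the quadratic term coercive near $\partial G$.

\begin{lemma}\label{l-coercive}
Let $\zeta=\zeta_0^{2m}$, where $\zeta_0\in C_c^\infty(U\cap B_2)$ and $0\leq\zeta_0\leq1$, and let
\begin{equation}\label{squeeze}
 X=\zeta\sigma\nabla\sigma,\qquad \eta=m\zeta|\nabla\sigma|^2 .
\end{equation}
Then $\varphi=0$, $|W|\leq C|\sigma|$ and
\[
 \B(v)\geq\Big(\frac\zeta2-C|\sigma|\Big)|D^mv|^2-C\sum_{j<m}|D^jv|^2,
\]
where $C$ depends only on $m$, $n$ and $\zeta_0$.
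\end{lemma}

\begin{proof}
We have $X\cdot\nabla Q=\eta Q$, so $\varphi=0$.
Both $X$ and $1-|D^mQ|^2$ vanish on $\partial G$, and hence so does $W$.
Since $DX=\zeta\nabla\sigma\otimes\nabla\sigma+O(|\sigma|)$, the part of $\B(v)$ that is quadratic in $D^mv$ equals
\[
 \zeta\Big\{(2m+1)|\nabla\sigma|^2|D^mv|^2-2m\big|(\nabla\sigma\cdot\nabla)D^{m-1}v\big|^2\Big\}+O(|\sigma|)|D^mv|^2 .
\]
By the Cauchy--Schwarz inequality and $|\nabla\sigma|^2=1-2\kappa\sigma$, this is at least $(\zeta-C|\sigma|)|D^mv|^2$.
As $|D^i\zeta|\leq C\zeta^{1/2}$ for $i\leq m$, the other terms are bounded by $C\zeta^{1/2}|D^mv|\sum_{j<m}|D^jv|$.
Young's inequality completes the proof.
\end{proof}

\section{Uniform estimates near the boundary}\label{s-uniform}

For a measurable set $A\subset U\cap B_2$ we measure the deviation from a model by
\begin{align*}
 R(A)&:=\sum_{j<m}\int_{\Omega\cap A}|D^jh|^2\,dx+\int_{(\Omega\triangle G)\cap A}|\sigma|\,dx,\\
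 E(A)&:=\int_{\Omega\cap A}|D^mh|^2\,dx+R(A).
\end{align*}
We call $E$ the \emph{excess}.
Since $|\{|\sigma|<s\}\cap B_2|\leq Cs$, we have $|(\Omega\triangle G)\cap A|\leq Cs+R(A)/s$ for all $s>0$.
Thus
\begin{equation}\label{volume}
 |(\Omega\triangle G)\cap A|\leq CE(A)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{split}
 D^j(u-Q^+)=\chi_\Omega D^jh+\omega D^jQ\qquad(j\leq m),
\end{equation}
and $|D^jQ|\leq C|\sigma|$ for $j<m$.
Hence, for open $A$,
\begin{equation}\label{sobolev}
 \|u-Q^+\|^2_{H^{m-1}(A)}\leq CE(A),\qquad \|u-Q^+\|^2_{H^m(A)}\leq C\big(E(A)+E(A)^{1/2}\big).
\end{equation}

For small $t>0$, the layer $\{|\sigma|\leq t\}$ is foliated by segments normal to $\partial G$, of length at most $3t$.
We call them \emph{fibers}.
Each runs from a lower end on $\{\sigma=-t\}$ to an upper end on $\{\sigma=t\}$.
The next lemma is our substitute for boundary regularity: a fiber may cross $\partial\Omega$ infinitely often.

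\begin{lemma}\label{l-layer}
There are $t_0,C>0$, depending only on $m$ and $n$, such that the following holds for $0<t\leq t_0$.
Let $T\subset U\cap B_2$ be a compact union of fibers.
Suppose that their lower ends lie outside $\Omega$, that their upper ends lie in $\Omega$, and that $|D^jh|\leq M$ at the upper ends for $j<m$.
Then
\[
 R(T)\leq C\Big(t\int_{\Omega\cap T}|D^mh|^2\,dx+M^2\Big).
\]
\end{lemma}

\begin{proof}
Near $T$, the function $u$ is a limit in $H^m$ of functions in $C_c^\infty(\Omega)$.
By Fubini's theorem, on almost every fiber $J$ a subsequence converges in $L^2(J)$ together with its derivatives up to order $m$.
On such a fiber, the derivatives $D^ju$ with $j<m$ are absolutely continuous and vanish at every point of $J\setminus\Omega$.
Let $e=\nabla\sigma/|\nabla\sigma|$ be the direction of $J$, and set $g:=\int_{J\cap\Omega}|D^mh|^2$.
If $t_0$ is small, then
\begin{equation}\label{onfiber}
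 |\partial_e^{m-1}Q|\geq\tfrac12|\sigma|,\qquad \partial_e^mQ\geq\tfrac12\qquad\text{on } J .
\end{equation}

Let $I_0$ be the component of $J\cap\Omega$ containing the upper end, and let $y\notin\Omega$ be its other endpoint.
Integrating from the upper end, we get
\[
 |D^jh|^2\leq C(M^2+tg)\quad\text{on }\overline{I_0}\qquad(j<m).
\]
Since $D^{m-1}u(y)=0$, the first inequality in \eqref{onfiber} gives $\sigma(y)^2\leq C(M^2+tg)$.

Any other component $I$ of $J\cap\Omega$ has both endpoints outside $\Omega$.
Thus $\int_I\partial_e^mu=0$, and \eqref{onfiber} gives $|I|\leq2\int_I|D^mh|$.
Hence $|I|\leq4\int_I|D^mh|^2$.
The union $J'$ of these components therefore satisfies $|J'|\leq4g$ and $\int_{J'}|D^mu|^2\leq Cg$.
By Poincar\'e's inequality on each $I$, and since $|D^jQ|\leq Ct$ for $j<m$,
\[
 \int_{J'}\Big(\sum_{j<m}|D^jh|^2+|\sigma|\Big)\leq Ctg .
\]
Finally, $(\Omega\triangle G)\cap J$ is contained in the union of $J'$ and the segment between $y$ and $\partial G$.
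The integral of $|\sigma|$ over this segment is at most $C\sigma(y)^2$.
It remains to integrate over all fibers, the Jacobian of the normal coordinates being bounded above and below.
\end{proof}

We can now prove the Caccioppoli inequality.

\begin{proposition}\label{p-cacc}
Let $U\supset B_2$.
Fix $\zeta_0\in C_c^\infty(B_2)$ with $0\leq\zeta_0\leq1$ and $\zeta_0=1$ on $B_{3/2}$, and let $X_\ast$ be the vector field in \eqref{squeeze}.
There are $t_1,C>0$, depending only on $m$ and $n$, such that if $0<t\leq t_1$ and $(\Omega\triangle G)\cap B_2\subset\{|\sigma|<t\}$, then
\[
 E(B_{3/2})\leq C\big(tE(B_2)+M_t(h)^2+|V(X_\ast)|\big),
\]
where $M_t(h):=\max_{j\leq m}\sup_{B_2\cap\{\sigma\geq t\}}|D^jh|$.
\end{proposition}

\begin{proof}
Let $K$ be the support of $\zeta_0$, and $T$ the union of the fibers meeting $K$.
For small $t_1$ we have $T\subset B_2$, and Lemma~\ref{l-layer} applies.
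By assumption, $E(K\setminus T)\leq CM_t(h)^2$.
Hence
\[
 R(K)+\int_{\Omega\cap K}|\sigma||D^mh|^2\,dx\leq C\big(tE(B_2)+M_t(h)^2\big).
\]
By \eqref{identity} and Lemma~\ref{l-coercive}, $\frac12\int_\Omega\zeta|D^mh|^2\,dx-V(X_\ast)$ is at most a constant times the left hand side.
\end{proof}

The last lemma of this section excludes thin tentacles.
Non-degeneracy of stationary solutions of the second order problem is discussed in \cite{dhn}.

\begin{lemma}\label{l-tentacle}
There is $\e_3=\e_3(m,n)>0$ such that $0\notin\Omega$ for every weak solution in $B_1$ with
\[
 \int_{B_1}u^2\,dx+|\Omega|+\kappa+\|f^2-1\|_{\Lip}\leq\e_3 .
\]
\end{lemma}

\begin{proof}
For a cutoff function $\xi$, put $N_j:=\|\xi^jD^ju\|_{L^2}$.
Testing the equation with $\xi^{2m}u$ gives $N_m\leq C(\sum_{j<m}N_j+\kappa^m)$.
Integration by parts gives $N_j^2\leq CN_{j-1}(N_j+N_{j+1})$ for $0<j<m$.
Hence $N_j\leq C(N_0+\kappa^m)$ for all $j\leq m$.
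With $a(r):=r^{-n-2m}\int_{B_r}u^2\,dx$, scaling yields
\begin{equation}\label{energy}
 \sum_{j\leq m}r^{2j-2m-n}\int_{B_{r/2}}|D^ju|^2\,dx\leq C\big(a(r)+(\kappa r)^{2m}\big)\qquad(0<r\leq1).
\end{equation}

Fix $0\leq\psi\in C_c^\infty(B_{1/2})$ with $\psi=1$ on $B_{1/4}$, and set $\theta(r):=r^{-n}\int_\Omega\psi(x/r)\,dx$.
H\"older's inequality, the embedding $H^1\subset L^{2n/(n-1)}$ and \eqref{energy} give
\begin{equation}\label{it1}
 a(r/2)\leq C\theta(2r)^{1/n}\big(a(r)+\e_3r\big)\qquad(0<r\leq1/2).
\end{equation}
For $X=\psi(x/r)x$ we have $r\theta'(r)=-r^{-n}\int_\Omega\dv X\,dx$ and
\[
 \int_\Omega\dv(f^2X)\,dx=f(0)^2\int_\Omega\dv X\,dx+O(\e_3r^{n+1}).
\]
Thus \eqref{weak} and \eqref{energy} imply
\begin{equation}\label{it2}
 |r\theta'(r)|\leq C\big(a(r)+\e_3r\big)\qquad(0<r\leq1).
\end{equation}

Choose $C_1=C_1(m,n)\geq1$ such that $a(r)\leq C_1\e_3r$ on $[1/4,1]$.
Suppose that this bound holds on $[s,1]$, where $s\leq1/4$.
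Since $\theta(1)\leq C\e_3$, \eqref{it2} gives $\theta\leq C_2\e_3$ on $[s,1]$, with $C_2$ independent of $s$.
If $\e_3$ is small, \eqref{it1} then extends the bound on $a$ to $[s/2,1]$.
By induction, $\theta\leq C_2\e_3$ on $(0,1]$.
If $0\in\Omega$, however, then $\theta(r)=\int\psi\,dx$ for small $r$, which is impossible for small $\e_3$.
\end{proof}

\section{Stability and rigidity of the ball}\label{s-ball}

In this section $U=\R^n$, $\kappa=1$ and $\sigma=(1-|x|^2)/2$, so that $G=B_1$.
Since $\Omega$ and $G$ are bounded, $X$ and $\eta$ need not have compact support.

\begin{lemma}\label{l-harmonic}
Let $H$ be a homogeneous harmonic polynomial of degree $k$, and let $X=Hx$, $\eta=2mH$.
Then $\Delta^m\varphi=0$, and $W=2m(k-1)H$ on $\partial B_1$.
\end{lemma}

\begin{proof}
Using $|x|^2=1-2\sigma$, we find $\varphi=H\sigma^{m-1}/(m-1)!$.
This is a combination of the functions $|x|^{2j}H$ with $j<m$, so $\Delta^m\varphi=0$.
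Write $x=(1-s)y$ with $|y|=1$.
Then $\sigma=s-s^2/2$ and
\begin{align*}
 Q&=\frac{s^m}{m!}\Big(1-\frac m2s+O(s^2)\Big),\\
 \varphi&=\frac{H(y)s^{m-1}}{(m-1)!}\Big(1-\Big(k+\frac{m-1}2\Big)s+O(s^2)\Big).
\end{align*}
At $s=0$ we have $D^mQ=(-y)^{\otimes m}$, and therefore
\[
 W=2H\partial_s^{m+1}Q-2\partial_s^m\varphi=\{-m(m+1)+m(2k+m-1)\}H=2m(k-1)H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{stab1} and \eqref{stab2}]
Let $\delta$ be the norm on the right hand side of \eqref{stab1} or \eqref{stab2}, respectively.
Put $E:=E(B_2)$ and $w:=u-Q^+$.
We shall prove that
\begin{equation}\label{main}
 E\leq C\delta^2,\qquad |1-c^2|\leq C(\delta+E).
\end{equation}
By \eqref{volume}, this gives both estimates.

\emph{Step 1: the excess is small.}
The function $u$ is the unique maximizer of $\int(2\gamma v-|D^mv|^2)\,dx$ over $H_0^m(\Omega)$, and the maximum is $\|D^mu\|_{L^2}^2$.
If $u_\pm$ are the solutions of \eqref{dirichlet} in $B_{1\pm\e_1}$, then
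\[
 \|D^m(u-u_-)\|_{L^2}^2=\|D^mu\|_{L^2}^2-\|D^mu_-\|_{L^2}^2\leq\|D^mu_+\|_{L^2}^2-\|D^mu_-\|_{L^2}^2\leq C\e_1 .
\]
The same holds for $Q^+$ in place of $u$.
Hence $\|w\|_{H^m}^2\leq C\e_1$, and $E\leq C\e_1$ by \eqref{split}.

\emph{Step 2: the right hand side of \eqref{identity}.}
Write
\begin{equation}\label{vc}
\begin{gathered}
 V(X)=V_c(X)+(1-c^2)\int_\Omega\dv X\,dx,\\
 V_c(X):=\int_\Omega\dv\big((c^2-f^2)X\big)\,dx .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{vcbound}
 |V_c(Px)|\leq C_P\delta\ \text{ for every polynomial }P,\qquad |V_c(\sigma x)|\leq C\delta E^{1/2}.
\end{equation}
For the Lipschitz norm the first bound is clear.
The second follows from \eqref{volume}, because $\sigma x=0$ on $\partial B_1$ allows us to replace $\chi_\Omega$ by $\omega$ in $V_c(\sigma x)$.
For the $L^2$ norm we use $0\leq x\cdot\nu\leq2$ to get
\[
 |V_c(Px)|^2\leq2\delta^2\int_{\partial\Omega}P^2\,x\cdot\nu\,dS=2\delta^2\int_\Omega\dv(P^2x)\,dx .
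\]
For $P=\sigma$ the last integral equals $\int\omega\dv(\sigma^2x)\,dx\leq CE$.
This proves \eqref{vcbound}.

\emph{Step 3: moments.}
For fixed smooth $X$ and $\eta$ we have $|\int_\Omega\B(h)\,dx|\leq CE$.
Also $|\int\omega F\,dx|\leq C_FE$ for every smooth $F$ vanishing on $\partial B_1$.
Thus \eqref{identity} and Lemma~\ref{l-harmonic} give
\begin{equation}\label{moment}
 \Big|2m(k-1)\int\omega H\,dx-V(Hx)\Big|\leq C_HE .
\end{equation}
By the normalization of $\Omega$, the integral vanishes for $k=0$ and $k=1$.
Taking $H=1$ and using \eqref{vc} and \eqref{vcbound}, we obtain the second inequality in \eqref{main}.
Since $X_\ast=-\sigma x$ on $B_{3/2}$ and $|\int_\Omega\dv(\sigma x)\,dx|\leq CE^{1/2}$, it follows that
\begin{equation}\label{vbound}
 |V(Hx)|\leq C_H(\delta+E),\qquad |V(X_\ast)|\leq C(\delta+E)E^{1/2}.
\end{equation}
Every polynomial $P$ agrees on $\partial B_1$ with a harmonic polynomial.
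So \eqref{moment} and \eqref{vbound} show that $|\int\omega P\,dx|\leq C_P(\delta+E)$.

Now take $X=0$ and $\eta=P$ in \eqref{identity}.
Then $W$ is a polynomial, and
\[
 \Big|\int w\,\Delta^m(PQ)\,dx\Big|\leq C_P(\delta+E).
\]
The map $P\mapsto\Delta^m(PQ)$ sends the space of polynomials of degree at most $k$ into itself.
It is injective, because $PQ|_{B_1}\in H_0^m(B_1)$, and hence it is surjective.
If $\Pi_k$ is the orthogonal projection of $L^2(B_2)$ onto this space, we conclude that
\begin{equation}\label{projection}
 \|\Pi_kw\|_{L^2(B_2)}\leq C_k(\delta+E).
\end{equation}

\emph{Step 4: conclusion.}
For every small $t>0$ there is $k$ such that
\begin{equation}\label{ehrling}
 M_t(v)\leq t^{1/2}\|v\|_{L^2(B_2)}+k\|\Pi_kv\|_{L^2(B_2)}
\end{equation}
for all $v\in L^2(B_2)$ with $\Delta^mv=0$ in $\{\sigma>t/2\}$.
Indeed, suppose that $v_k$ violates \eqref{ehrling} and has norm $1$.
By interior estimates $M_t(v_k)$ is bounded, so $\Pi_kv_k\to0$ and $v_k\rightharpoonup0$.
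Interior estimates then give $M_t(v_k)\to0$, which contradicts $M_t(v_k)>t^{1/2}$.

If $\e_1\leq t/4$, then $\Omega\triangle G\subset\{|\sigma|<t/2\}$, and $w=h$ is polyharmonic in $\{\sigma>t/2\}$.
Combining Proposition~\ref{p-cacc} with \eqref{sobolev} and \eqref{vbound}--\eqref{ehrling}, we get
\[
 E\leq C_0tE+C_t(\delta+E)^2+C(\delta+E)E^{1/2},
\]
where $C_0$ does not depend on $t$.
Fix $t\leq t_1$ with $C_0t\leq1/2$.
Then $E\leq C(\delta+E)^2$.
By Step 1, the term $E^2$ can be absorbed if $\e_1$ is small, and \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rigidity}]
By Poincar\'e's inequality for sets of finite measure, $\|u\|_{H^m(\R^n)}$ is bounded in terms of $|\Omega|$.
Taking $X=x$ in \eqref{weak} and using $\int|D^mu|^2\,dx=\gamma\int u\,dx$, we obtain the Pohozaev identity
\begin{equation}\label{pohozaev}
 nc^2|\Omega|=(n+2m)\int|D^mu|^2\,dx .
\end{equation}

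(a) By scaling, it suffices to consider solutions $(u_k,\Omega_k)$, with constants $c_k$, such that $B_1\subset\Omega_k$ and $|\Omega_k|\to|B_1|$, and to prove the conclusion for large $k$.
By \eqref{pohozaev} and the maximizing property of $u_k$, we have $c_k^2\geq|B_1|/|\Omega_k|$.
By the inequalities of H\"older and Sobolev, $\int_{\R^n\setminus B_1}u_k^2\,dx\to0$.

Fix $0<s<\e_3/4$.
For large $k$ and all $|y|\geq1+s$, the rescaling \eqref{scaling} with $r=s$ and $\lambda=c_k$ satisfies the hypothesis of Lemma~\ref{l-tentacle} in $B_1$.
Hence $\Omega_k\subset B_{1+s}$.
Since $s$ is arbitrary, $\Omega_k$ satisfies the hypotheses of Theorem~\ref{t-stability} for large $k$, after a small translation and dilation.
Now \eqref{main} with $\delta=0$ gives $E=0$, which is the assertion.

(b) Let $c_k=1$ and $|\Omega_k\triangle B_1|\to0$.
By \eqref{pohozaev},
\[
 \int|D^mu_k|^2\,dx=\gamma\int u_k\,dx\to\int|D^mQ^+|^2\,dx .
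\]
Any weak limit $v$ of $u_k$ in $H^m(\R^n)$ vanishes outside $B_1$, so it lies in $H_0^m(B_1)$, and $\int v\,dx=\lim\int u_k\,dx$.
By lower semicontinuity, $v$ maximizes the functional of Step 1 over $H_0^m(B_1)$.
Thus $v=Q^+$.
Since $n<2m$, the convergence is locally uniform, and $u_k$ vanishes at every point outside $\Omega_k$.
Hence, for each $s>0$, we have $B_{1-s}\subset\Omega_k$ for large $k$, and (a) applies.
\end{proof}

\section{Regularity of flat boundaries}\label{s-flat}

In the next three statements $(u,\Omega)$ is a weak solution in $U=B_1$ satisfying \eqref{thick}, $\sigma$ is a model, and $\delta:=\|f^2-1\|_{\Lip}$.
We fix $0<\alpha<1$, and constants may depend on $m$, $n$, $\mu$ and $\alpha$.
We write $E_\sigma(r)$ for the excess in $B_1$ of the solution $(r^{-m}u(rx),\Omega/r)$ with respect to $\sigma(rx)/r$.
Finally, $B_r^+:=B_r\cap\{x_n>0\}$.

We shall use the following observation.
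If $E_\sigma(1)\leq a^2\leq1$, if the coefficients of a model $\sigma'$ differ from those of $\sigma$ by $O(a)$, and if $u$ is multiplied by a constant $1+O(a)$, then the new excess satisfies
\begin{equation}\label{change}
 E_{\sigma'}(1)\leq Ca^2 .
\end{equation}
For the terms involving $h$ this is the triangle inequality.
For the remaining term, note that $\Omega\triangle G$ and $G\triangle G'$ have measure $O(a)$ in $B_1$, that $|\sigma'|\leq|\sigma|+Ca$ there, and that $|\sigma'|\leq Ca$ on $(G\triangle G')\cap B_1$.

\begin{lemma}\label{l-confine}
For every $t>0$ there is $\e>0$ such that $E_\sigma(1)+\delta\leq\e$ implies $(\Omega\triangle G)\cap B_{3/4}\subset\{|\sigma|<t\}$.
In particular, $|\sigma|\leq t$ on $\partial\Omega\cap B_{3/4}$.
\end{lemma}

\begin{proof}
Let $y\in B_{3/4}$ with $|\sigma(y)|\geq t$, and put $s:=\min\{t/3,1/4,\e_3/2\}$.
Since $|\nabla\sigma|\leq3$ in $B_1$, the ball $B_s(y)$ does not meet $\partial G$.
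If $\sigma(y)<0$, then by \eqref{volume} and \eqref{sobolev} we can apply Lemma~\ref{l-tentacle}, rescaled to $B_s(y)$, when $\e$ is small.
So $y\notin\Omega$.

Let $\sigma(y)>0$.
For small $\e$ we have $|B_s(y)\setminus\Omega|<\mu s^n$ by \eqref{volume}.
If $n<2m$, we also have $u(y)>0$, by \eqref{sobolev} and the embedding $H^m\subset C^0$.
In either case of \eqref{thick}, $y\in\Omega$.
\end{proof}

\begin{lemma}\label{l-decay}
There are $0<\tau<1/4$ and $\e_4,C>0$ with the following property.
Suppose that $0\in\partial\Omega$ and
\[
 \kappa\leq\e_4,\qquad 0<a\leq\e_4,\qquad E_\sigma(1)\leq a^2,\qquad \delta\leq\e_4a .
\]
Then there is a model $\sigma'$ of curvature $\kappa$ with
\[
 |b'-b|+|p'-p|\leq Ca,\qquad |b'|\leq\tau,\qquad E_{\sigma'}(\tau)\leq\tau^{2\alpha}a^2 .
\]
\end{lemma}

\begin{proof}
Take a sequence of solutions satisfying the hypotheses with $\e_4=1/k$.
It suffices to prove the conclusion along a subsequence, with $\tau$ and $C$ independent of the sequence.
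By Lemma~\ref{l-confine}, $b_k\to0$.
After a rotation, $p_k=|p_k|e_n$ and $\sigma_k\to x_n$.

\emph{Step 1: the limit.}
By \eqref{sobolev}, a subsequence of $w_k:=(u_k-Q_k^+)/a_k$ converges weakly in $H^{m-1}(B_1)$ to some $w$.
By Lemma~\ref{l-confine}, $w=0$ in the lower half of $B_{3/4}$.
For the same reason, on each compact subset of $B_{3/4}^+$ the function $w_k$ eventually equals $h_k/a_k$ and is polyharmonic, so it converges smoothly.
Hence $\|w\|_{H^m(B_{3/4}^+)}\leq C$.
Since $w\in H^{m-1}(B_{3/4})$, the traces of $D^jw$ on $\{x_n=0\}$ vanish for $j\leq m-2$.

\emph{Step 2: the boundary condition.}
Let $g\in C_c^\infty(B_{3/4})$ with $\partial_ng=0$ on $\{x_n=0\}$, and use \eqref{identity} with $X=-ge_n$ and $\eta=0$.
Then
\[
 \varphi_k\to\varphi:=\frac{g\,x_n^{m-1}}{(m-1)!},\qquad W_k\to-2\partial_n^m\varphi
\]
smoothly, and $\partial_n^m\varphi=m\partial_ng=0$ on $\{x_n=0\}$.
By \eqref{volume} and Lemma~\ref{l-confine}, the set $(\Omega_k\triangle G_k)\cap B_{3/4}$ has measure $O(a_k)$ and shrinks to this hyperplane.
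Thus $\int\omega_kW_k\,dx=o(a_k)$.
The quadratic term in \eqref{identity} is $O(a_k^2)$, and the right hand side is $O(\delta_k)=o(a_k)$.
Dividing by $a_k$ and passing to the limit, we get
\[
 0=\int w(-\Delta)^m\varphi\,dx=\int_{B_{3/4}^+}D^mw\cdot D^m\varphi\,dx+\int_{\{x_n=0\}}\partial_n^{m-1}w\,\partial_n^m\varphi\,dx' .
\]
The last integral vanishes, so
\begin{equation}\label{linear}
 \int_{B_{3/4}^+}D^mw\cdot D^m\varphi\,dx=0 .
\end{equation}

The restriction on $\partial_ng$ can be dropped from \eqref{linear}.
Indeed, let $\xi$ be a cutoff function equal to $1$ near $0$.
Subtracting $x_n\xi(x_n/s)\partial_ng(x',0)$ from $g$ enforces the restriction and changes $\varphi$ by $O(s^{1/2})$ in $H^m$.
By density, \eqref{linear} holds for all $\varphi\in H^m(B_{3/4}^+)$ that vanish near $\partial B_{3/4}$ and have zero traces up to order $m-2$ on $\{x_n=0\}$.

Thus $w$ solves a coercive variational problem which is invariant under tangential translations.
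Tangential difference quotients and the equation $\Delta^mw=0$ give smoothness up to the flat boundary in the standard way (Nirenberg \cite{nirenberg}), with $\|w\|_{C^{m+1}(\overline{B_{1/2}^+})}\leq C$.
The natural boundary condition of \eqref{linear} is $\partial_n^mw=0$.
The Taylor polynomial of $w$ of degree $m$ at $0$ is therefore
\[
 P=\frac{x_n^{m-1}}{(m-1)!}(\beta+q\cdot x'),\qquad |\beta|+|q|\leq C,
\]
and
\begin{equation}\label{taylor}
 |D^j(w-P)|\leq C|x|^{m+1-j}\quad\text{in } B_{1/2}^+\qquad(j\leq m).
\end{equation}

\emph{Step 3: the new model.}
Set $\sigma_k':=\sigma_k+a_k(\beta+q\cdot x')+s_kx_n$, where $s_k=O(a_k^2+\kappa_ka_k)=o(a_k)$ is chosen so that $|p_k'|^2+2\kappa_kb_k'=1$.
Then $b_k'\to0$ and $(Q_k'-Q_k)/a_k\to P$.

Rescale the solution and $\sigma_k'$ by a fixed $\tau<1/4$, and apply Proposition~\ref{p-cacc} with a fixed $t\leq t_1$.
Lemma~\ref{l-confine} permits this for large $k$.
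By \eqref{change}, the rescaled excess in $B_2$ is at most $C_\tau a_k^2$.
By \eqref{taylor} and the smooth convergence in Step 1, $\limsup M_t/a_k\leq C\tau$, where $C$ is independent of $t$ and $\tau$.
Since $X_\ast$ vanishes on the boundary of the model domain, \eqref{weak} and \eqref{volume} give $|V(X_\ast)|\leq C_\tau\delta_ka_k=o(a_k^2)$.
Therefore
\[
 \limsup_{k\to\infty}a_k^{-2}E_{\sigma_k'}(\tau)\leq C_\tau t+C_1\tau^2,
\]
with $C_1$ independent of $t$ and $\tau$.
We let $t\to0$ and choose $\tau$ so that $C_1\tau^2<\tau^{2\alpha}$.
\end{proof}

\begin{proposition}\label{p-flat}
There are $\e_5,C>0$ with the following property.
If $|b|\leq\e_5$, $\kappa\leq\e_5$ and $E_\sigma(1)^{1/2}+\delta\leq a\leq\e_5$, then $|\sigma|\leq Ca$ on $\partial\Omega\cap B_{1/2}$.
Moreover, $\Omega$ coincides in $B_{1/4}$ with the region above a $C^{1,\alpha}$ graph in the direction $p$.
\end{proposition}

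\begin{proof}
We may assume $a>0$ and $p=|p|e_n$.
Let $y\in\partial\Omega\cap B_{1/2}$.
By Lemma~\ref{l-confine}, $|\sigma(y)|\leq1/4$.
Apply \eqref{scaling} with $r=1/2$ and $\lambda=f(y)=1+O(a)$.
Changing the linear and quadratic coefficients of $2\sigma(y+x/2)$ by $O(a)$, we obtain a model $\sigma_0$ with the correct curvature and with $b_0=2\sigma(y)$.
By \eqref{change}, its excess is $O(a^2)$.
The new boundary datum equals $1$ at the origin, so after a further rescaling by $r$ the quantity $\delta$ is at most $Car$.

If $C_1$ is large and $\e_5$ is small, we can therefore apply Lemma~\ref{l-decay} successively at the scales $\tau^i$, with $C_1a\tau^{i\alpha}$ in place of $a$.
In the coordinates of $\sigma_0$, this gives models $\sigma_i$ with
\begin{gather*}
 E_{\sigma_i}(\tau^i)\leq Ca^2\tau^{2i\alpha},\qquad |b_i|\leq\tau^i,\\
 \tau^{-i}|b_{i+1}-b_i|+|p_{i+1}-p_i|\leq Ca\tau^{i\alpha}.
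\end{gather*}
Since $b_i\to0$, we have $|b_i|\leq Ca\tau^{i(1+\alpha)}$.
For $i=0$ this is the estimate $|\sigma(y)|\leq Ca$.

Furthermore, $p_i$ converges to a unit vector $e(y)$, with $|p_i-e(y)|\leq Ca\tau^{i\alpha}$ and $|e(y)-e_n|\leq C\e_5$.
Let $H_y:=\{x:(x-y)\cdot e(y)>0\}$.
By \eqref{volume},
\[
 |(\Omega\triangle H_y)\cap B_r(y)|\leq C\e_5r^{n+\alpha}\qquad(0<r\leq1/2).
\]
Let $z\in\partial\Omega\cap B_{1/2}$ with $r:=|y-z|\leq1/4$.
Then $|(H_y\triangle H_z)\cap B_r(y)|\leq C\e_5r^{n+\alpha}$, and hence
\[
 |e(y)-e(z)|\leq C\e_5r^\alpha,\qquad |(y-z)\cdot e(z)|\leq C\e_5r^{1+\alpha}.
\]
The set $\partial\Omega\cap B_{1/2}$ lies in $\{|x_n|\leq C\e_5\}$, and by the last inequality it meets each vertical line at most once.
By Lemma~\ref{l-confine}, for $|x'|<1/3$ the point $(x',1/4)$ lies in $\Omega$ and $(x',-1/4)$ does not.
So $\partial\Omega\cap B_{1/2}$ is a graph over $\{|x'|<1/3\}$, with $\Omega$ above it.
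The last two inequalities show that this graph is of class $C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-regularity}]
Take a sequence of solutions satisfying the hypothesis with $\e_2=1/k$, and let $\sigma_k:=x_n-\kappa_k|x|^2/2$.
By \eqref{energy}, which holds in every ball contained in $U$, the sequence $u_k$ is bounded in $H^m_{\rm loc}(B_2)$.
It therefore converges to $v:=(x_n)_+^m/m!$ weakly in $H^m_{\rm loc}$ and strongly in $H^{m-1}_{\rm loc}$.
For $\zeta\in C_c^\infty(B_2)$,
\[
 \int D^mu_k\cdot D^m(\zeta u_k)\,dx=\gamma\kappa_k^m\int\zeta u_k\,dx\to0=\int D^mv\cdot D^m(\zeta v)\,dx .
\]
Hence $\int\zeta|D^mu_k|^2\,dx\to\int\zeta|D^mv|^2\,dx$, and the convergence is strong in $H^m(B_1)$.
By \eqref{split}, $E_{\sigma_k}(1)\to0$.
Thus Proposition~\ref{p-flat} applies for large $k$.
\end{proof}

\begin{proof}[Proof of \eqref{stab3}]
Now let $\delta:=\|f^2-c^2\|_{\Lip}$ and $\sigma=(1-|x|^2)/2$.
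Since $B_{1-\e_1}\subset\Omega\subset B_{1+\e_1}$, we may assume that $\delta$ is small.
By \eqref{main}, $E(B_2)\leq C\delta^2$ and $\|f^2-1\|_{\Lip}\leq C\delta$.
Lemma~\ref{l-confine}, applied in the balls $B_1(y)$ with $|y|=1$, shows that every point of $\partial\Omega$ has distance less than $\e_5/2$ from $\partial B_1$.
We next apply Proposition~\ref{p-flat} in the balls $B_{\e_5}(y)$ with $|y|=1$, rescaled to unit size, where $b=0$ and $\kappa=\e_5$.
This gives $|\sigma|\leq C\delta$ on $\partial\Omega$.
Since $\Omega$ is bounded and contains the origin, $B_{1-C\delta}\subset\Omega\subset B_{1+C\delta}$.
\end{proof}

\end{document}
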